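\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sD}{\mathcal D}
\newcommand{\sS}{\mathcal S}
\newcommand{\p}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\title{RSK in infinite time with a continuum of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne, Nica and Vir\'ag showed that in infinite time, RSK on $n$ lines can be inverted from the melon alone. We extend their inverse to a continuum of lines, under a deterministic condition on thin strips. This gives a short proof of the Romik--\'Sniady theorem that an i.i.d.\ sequence is determined by its recording tableau, and extends that theorem to dependent, weighted and deterministic inputs.

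The condition is sharp, and stationarity cannot replace it. We construct a stationary ergodic sequence with uniform marginals, whose monotone subsequences exceed the usual length by only a logarithmic factor, which is not determined by its recording tableau. For $n$ lines, we find the exact domain of the bijection.
\end{abstract}

\tableofcontents

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence turns a finite word into two tableaux, and both are needed to get the word back. For an infinite word only the recording tableau survives, yet it often determines the word. Dauvergne, Nica and Vir\'ag \cite{DNV} explained this for last passage percolation across $n$ cadlag lines. Their melon map $W$, which plays the role of the recording tableau, is an isometry. It is a bijection on a set $\sD^n_\downarrow$ containing the natural random examples, and it has an explicit inverse $M$.

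Having finitely many lines excludes the most classical input: a sequence of distinct real numbers, or a Poisson process in a strip. There, to our knowledge, invertibility is known only for i.i.d.\ letters, through a theorem of Romik and \'Sniady \cite{RS} that uses the Plancherel limit shape and representation theory. The goal of this paper is to extend the bijection of \cite{DNV} to a continuum of lines, with no randomness assumed, and to find where it breaks down.

An \textbf{environment} is a family $f=(f_h)_{h\in[0,1]}$ of nondecreasing cadlag functions on $[0,\infty)$, with $f_h(0^-)=0$, such that on each bounded interval all but finitely many of them vanish. We call $f_h$ the line at height $h$ and identify $f$ with the measure
$$
df([a,b]\times\{h\})=f_h(b)-f_h(a^-).
$$
A \textbf{path} is a curve in $[0,\infty)\times[0,1]$ that is nondecreasing in both coordinates. Let $f[a,b]_k$ be the supremum of $df(\pi_1\cup\dots\cup\pi_k)$ over paths $\pi_i\subset[a,b]\times[0,1]$, with $f[a,b]_0=0$. The \textbf{melon} of $f$ is
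$$
Wf_k(t)=f[0,t]_k-f[0,t]_{k-1},\qquad k\ge1 .
$$
We view $Wf$ as an environment with $Wf_k$ at height $1/k$. A sequence $x_1,x_2,\ldots\in[0,1]$ defines an environment with a unit atom at each point $(a,x_a)$. Its melon carries the same information as its recording tableau.

For $a\le t$ and $z\in[0,1]$, set
$$
M^k_tf(a)=f[0,t]_k-f[a,t]_k,\qquad f^z(a)=df([0,a)\times[0,z]).
$$
The inverse in \cite{DNV} recovers the sum of the lowest $k$ lines as the limit of $M_t^kf$ when $t\to\infty$. We will recover the \textbf{cuts} $f^z$ by letting $k$ grow with $t$.

Next we describe the domain. Let $\alpha_1\ge\alpha_2\ge\dots\ge0$ have partial sums $h_j$ and total $h_\infty\le1$. Put
$$
H=\{h_j:\alpha_j>0\}\cup(h_\infty,1],\qquad \nu=\sum_j\alpha_j\delta_{h_j}+\mathrm{Leb}|_{(h_\infty,1]} .
$$
We call the lines at heights $h_j$ \textbf{heavy}, and $(h_\infty,1]$ the \textbf{diffuse part}. For $z\in(0,1)\setminus\{h_\infty\}$, let $\bar z$ be the least element of $H$ with $\bar z\ge z$. For an interval $K$, let $\ell(N,K)$ be the largest mass of a path in $[0,N]\times K$, and let $d(N,K)$ be the least number of paths needed to carry all the mass there. For a sequence, these are the lengths of the longest increasing and decreasing subsequences in $[0,N]\times K$.

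Let $\sS$ be the set of environments satisfying the following, for some $\alpha$.
\begin{enumerate}[label=(S\arabic*)]
\item $f_h=0$ for $h\notin H$, and $df([0,N]\times K)/N\to\nu(K)$ for every interval $K$.
\item If $\alpha_j=\alpha_{j+1}>0$, then $f_{h_j}-f_{h_{j+1}}$ is unbounded above.
\item If $h_\infty<1$, then
$$
\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \sup_{|K|\le\eta}\ \frac{\ell(N,K\cap(h_\infty,1])+d(N,K)}{\sqrt N}=0 .
$$
\end{enumerate}
Condition (S1) puts the heavy lines at the bottom in decreasing order of rate. It also fixes the parametrization of heights, which $W$ cannot see. Condition (S2) is the one in \cite[Proposition 1.3]{DNV}. Condition (S3) says that thin strips have no monotone sequences of order $\sqrt N$, apart from the heavy lines.

\begin{theorem}\label{T:main}
The melon map has the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Isometry.} For every environment, $Wf[a,b]_k=f[a,b]_k$. In particular, $M^k_tf$ is a function of $Wf$.
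\item \textbf{Explicit inverse.} Let $f\in\sS$, and let $k(z,T,t)$ be the least $k$ with $M^k_tf(T)\ge zT$. For all but countably many $z\in(0,1)$ and every $a\ge 0$,
$$
M^{k(z,T,t)}_tf(a)=f^{\bar z}(a)
$$
once $T$ is large and $t$ is large in terms of $T$.
\item \textbf{Bijection.} $W$ is a bijection from $\sS$ onto its image.
\end{enumerate}
\end{theorem}

Part (i) is inherited from \cite{DNV}; parts (ii) and (iii) are the new content. The inverse does not require knowing $\alpha$ or any law for $f$.

For sequences the inverse takes a simple form. The RSK shapes of $x_a\cdots x_t$ and $x_{a+1}\cdots x_t$ differ by one box. Let $r(a,t)$ be its row. By part (i), it can be read from the recording tableau.

\begin{corollary}\label{C:words}
Let $x$ be a sequence in $\sS$. If $x_a<x_b$, then $r(a,t)<r(b,t)$ for all large $t$. Moreover,
$$
x_a=\lim_{N\to\infty}\limsup_{t\to\infty}\frac1N\#\{b\le N:r(b,t)\le r(a,t)\}.
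$$
\end{corollary}

Membership in $\sS$ can be checked by crude estimates.

\begin{prop}\label{P:examples}
\begin{enumerate}[label=(\roman*)]
\item Let $(U_a)$ be stationary and ergodic with uniform marginals. Suppose that for some $m,\kappa$ and all intervals $K$,
$$
\p(U_{a+m}\in K\mid U_b,\,b\le a)\le\kappa|K| .
$$
Let $(w_a)$ be i.i.d.\ positive weights, independent of $U$, with mean $1$ and a finite moment of some order above $2$. Let $0\le\tau_1<\tau_2<\cdots$ satisfy $\tau_a/a\to1$. If the nonzero $\alpha_j$ are distinct, or if $U$ is i.i.d., then the environment with mass $w_a$ at $(\tau_a,\bar U_a)$ is almost surely in $\sS$.
\item Every equidistributed sequence in $(0,1]$ with $\inf_{a\ne b}|a-b|\,|x_a-x_b|>0$ is in $\sS$.
\end{enumerate}
\end{prop}

So the melon determines the input in each of the following cases.
\[
\begin{array}{l|l}
\text{input}&\text{earlier result}\\ \hline
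\text{i.i.d.\ uniform letters}&\text{\cite{RS}}\\
\text{i.i.d.\ letters with sorted atoms}&\text{\cite{OC,Sn}}\\
\text{ergodic Markov chains with bounded transition density}&\\
\text{stationary finitely dependent uniform letters}&\\
\text{Poisson points in a strip with i.i.d.\ weights}&\\
\text{orbits of badly approximable rotations}&
\end{array}
\]

It is natural to expect more: that every stationary ergodic sequence with uniform marginals is determined by its recording tableau. This is false.

\begin{theorem}[Loss of information]\label{T:loss}
Let $\ep>0$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Sharpness.} There are two distinct environments with the same melon that satisfy (S1) with $h_\infty=0$, and for which the limit in (S3) is at most $\ep$.
\item \textbf{Stationarity is not enough.} There is a stationary ergodic sequence $x$ of almost surely distinct uniform random variables with
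$$
\ell(N,[0,1])+d(N,[0,1])=O\big(\sqrt N\log^{1+\ep}N\big),
$$
such that $x_1$ is not almost surely equal to a function of the recording tableau.
\end{enumerate}
\end{theorem}

Finally, we return to the space $\sD^n$ of \cite{DNV}, consisting of $n$-tuples of cadlag functions with no negative jumps. These need not be monotone, and line $j+1$ lies below line $j$. There $\sD^n_\downarrow$ is described through limits of optimizers, and an explicit sufficient condition is given. The following condition is exact.

\begin{prop}\label{P:finite}
A function $f\in\sD^n$ is in $\sD^n_\downarrow$ if and only if for every $j<n$,
$$
\limsup_{u\to\infty}\big(f_{j+1}(u)-f_j(u^-)\big)=\sup_{u\ge0}\big(f_{j+1}(u)-f_j(u^-)\big).
$$
\end{prop}

\begin{remark}
Our results for a continuum of lines are less complete than those for $n$ lines. We need monotone lines, we do not claim that (S3) is necessary for invertibility, and we do not describe $W(\sS)$. We also leave open whether, for stationary ergodic sequences with uniform marginals, the bound $\ell+d=O(\sqrt N)$ on the whole strip is enough.
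\end{remark}

\subsection*{Background}

RSK for infinite words was introduced by Kerov and Vershik \cite{KV}. Almost sure invertibility was shown for random walks by O'Connell \cite{OC} and for random Littelmann paths by Lecouvey, Lesigne and Peign\'e \cite{LLP}. The approach through Pitman transforms was developed in \cite{BBO}. Dauvergne and Vir\'ag \cite{DV} invert two-sided versions of RSK, including versions for infinitely many Brownian lines and for the directed landscape.

The closest results to ours are those of Romik and \'Sniady \cite{RS} and \'Sniady \cite{Sn}, for i.i.d.\ letters. They recover $x_1$ from the direction of the jeu de taquin path, whose row at time $t$ is our $r(1,t)$. They also identify this direction, and \cite{Sn} allows column letters; we do neither. The recent paper \cite{RS2} describes the i.i.d.\ inverse further. Vershik \cite{V} asked for a simple proof of invertibility, suggested that the limit shape should not be needed, and raised the extension of this circle of problems to Markov chains.

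Our proof uses Greene's theorem \cite{G} and the orthogonality of optimal chain and antichain families, see Frank \cite{Fr}. The uncrossing argument is the one behind the quadrangle inequality in \cite{DNV}. Numbered results from \cite{DNV} refer to the arXiv version of June 2021.

\section{Percolation across a continuum of lines}

\subsection{Basic definitions}

A \textbf{word} is a finite sequence $x=x_1\cdots x_n$ of real numbers. We name letters by their positions, and call $x_a$ the height of letter $a$. A \textbf{chain} is a weakly increasing subsequence, and an \textbf{antichain} is a strictly decreasing one. Adding $a\ep$ to $x_a$ for small $\ep$ makes the heights distinct without changing either notion. After this, $x\mapsto-x$ exchanges the two, so every statement about chains has a dual.

We use three classical facts, see \cite{G,Fu}. A set of letters is a union of $k$ chains if and only if it has no antichain of $k+1$ letters (Dilworth). The largest size $L_k(x)$ of a union of $k$ chains is the number of boxes in the first $k$ rows of the RSK shape $\la(x)$, and the same holds for antichains and columns (Greene). Lastly, $\la(x_a\cdots x_n)$ is obtained from $\la(x_{a+1}\cdots x_n)$ by adding one box. We write $r(a),c(a)$ for its row and column.

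A family of $k$ chains, not necessarily disjoint, is \textbf{optimal} if its union has $L_k(x)$ letters. Note that $r(a)\le k$ if and only if $L_k(x_a\cdots x_n)>L_k(x_{a+1}\cdots x_n)$. In this case letter $a$ lies in every optimal family of $k$ chains for $x_a\cdots x_n$.

An environment is \textbf{discrete} if its lines take values in $\delta\mathbb Z$ for some $\delta>0$. Given $t$, split its mass in $[0,t]\times[0,1]$ into atoms of size $\delta$. List their heights in order of time, and in increasing order at equal times. Paths then correspond to chains in the resulting word, so
\begin{equation}\label{E:M-word}
M^k_tf(s)=\delta\,\#\{a:\text{letter $a$ occurs before time $s$, and }r(a)\le k\}.
\end{equation}
The next lemma reduces all our arguments to the discrete case.

\begin{lemma}[Discretization]\label{L:discrete}
Fix $t$, and replace each line $f_h$ by $\delta\lfloor f_h/\delta\rfloor$. As $\delta\to0$, the values $f[a,b]_k$ and $\ell(N,K)$ and the masses of rectangles converge to their original values, for $b,N\le t$. The values $d(N,K)$ do not increase.
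\end{lemma}

\begin{proof}
Only finitely many lines are nonzero on $[0,t]$. A path meets each line in an interval, whose mass changes by at most $\delta$. Paths that carry all the mass of $[0,N]\times K$ contain the support of each line there, and hence all the new atoms.
\end{proof}

In particular, for every environment $M^k_tf$ is nondecreasing in $k$, and equals $f^1$ on $[0,t]$ for large $k$.

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
On a bounded interval, the nonzero lines of $f$ form an element of $\sD^n$ for some $n$. In \cite{DNV} the $k\le n$ paths are required to be essentially disjoint. For discrete $f$ this gives the same values as our definition, since both are computed by classical RSK \cite[Corollary 8.4]{DNV}. The same then holds for all environments by Lemma \ref{L:discrete}, which also shows that the lines of $Wf$ are nondecreasing. The claim is now \cite[Proposition 3.12(i)]{DNV}. For $k>n$, both sides equal the total mass.
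\end{proof}

\subsection{Basic geometric properties}

\begin{lemma}[Orthogonality]\label{L:orth}
Let $\la=\la(x)$ and $\la_{k+1}\le m\le\la_k$. Let $C_1,\dots,C_k$ be an optimal family of chains, and $D_1,\dots,D_m$ an optimal family of antichains. Together they cover all letters. Each $C_i$ meets each $D_j$ in exactly one letter, and different pairs meet in different letters.
\end{lemma}

\begin{proof}
Let $U,V$ be the two unions. By Greene's theorem $|U|+|V|=n+km$. Also $|U\cup V|\le n$ and $|U\cap V|\le\sum_{i,j}|C_i\cap D_j|\le km$. So all these inequalities are equalities.
\end{proof}

A \textbf{lattice path} is a nondecreasing function $\pi$ from the integers to $[-\infty,\infty]$. It \textbf{collects} letter $b$ if $\pi(b-1)\le x_b\le\pi(b)$. The collected letters form a chain, and every chain is collected by some lattice path. A tuple of lattice paths is \textbf{ordered} if $\pi_1\ge\pi_2\ge\cdots$. It collects a letter if one of its paths does.

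\begin{lemma}[Uncrossing]\label{L:uncross}
Sorting a tuple pointwise does not change the letters it collects. If $\pi,\pi'$ are ordered $k$-tuples, then each letter is collected by at least as many of the two tuples $\pi\vee\pi',\pi\wedge\pi'$ as of the two tuples $\pi,\pi'$.
\end{lemma}

\begin{proof}
Let $u=\#\{i:\pi_i(b-1)>x_b\}$ and $v=\#\{i:\pi_i(b)\ge x_b\}$. Then $u\le v$, and $b$ is collected if and only if $u<v$. This gives the first claim. The counts for $\pi\vee\pi'$ and $\pi\wedge\pi'$ are $(u\vee u',v\vee v')$ and $(u\wedge u',v\wedge v')$. If $u<v$ and $u'<v'$, then both new inequalities are strict. If only one is strict, then so is one of the new ones, since the sum of the two differences is unchanged.
\end{proof}

\begin{lemma}\label{L:high}
If $r(a)\le k$, then there is an optimal ordered $k$-tuple for the whole word whose top path is at least $x_a$ from position $a$ on.
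\end{lemma}

\begin{proof}
Take optimal ordered tuples $\pi$ for $x$ and $\pi'$ for $x_a\cdots x_n$, with $\pi'=-\infty$ before position $a$. The tuple $\pi\wedge\pi'$ collects no letter before $a$, so it collects at most $L_k(x_a\cdots x_n)$ letters. By Lemma \ref{L:uncross}, $\pi\vee\pi'$ is optimal for $x$. Since $\pi'$ collects letter $a$, we have $\pi_1'(a)\ge x_a$.
\end{proof}

The next proposition is the main step. If $r$ orders two letters wrongly, then the whole band of heights between them is controlled by one chain and one antichain.

\begin{prop}[Trapped bands]\label{P:band}
Suppose that $x_a>x_b$ and $r(a)\le r(b)$, and let $n_0\ge\max(a,b)$. There is a chain $C$, whose letters after position $n_0$ have height at least $x_a$, and an antichain $D$, with the following property. For every $n_1>n_0$, the letters with position in $(n_0,n_1]$ and height in $(x_b,x_a)$ can be covered by
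$$
|D\cap[1,n_1]|\ \text{ chains}\qquad\text{and}\qquad|C\cap[1,n_1]|\ \text{ antichains.}
$$
\end{prop}

\begin{proof}
Let $k=r(a)$ and $m=\la_k(x)$. The box $(r(b),c(b))$ lies in $\la(x)$ and $r(b)\ge k$, so $c(b)\le m$. Lemma \ref{L:high} gives an optimal family $C_1,\dots,C_k$ in which the letters of $C=C_1$ after $n_0$ have height at least $x_a$. Its dual gives an optimal family $D_1,\dots,D_m$ in which the letters of $D=D_1$ after $n_0$ have height at most $x_b$.

Let $e$ be one of the letters to be covered. By Lemma \ref{L:orth}, it lies on some $C_i$ or some $D_j$. Suppose that $e\in C_i$. From position $e$ on, the letters of $C_i$ are above $x_b$ and those of $D$ are not. So $C_i$ meets $D$ before position $e$. Different chains meet $D$ in different letters, so at most $|D\cap[1,n_1]|$ indices $i$ arise. In the same way, at most $|C\cap[1,n_1]|$ indices $j$ arise.
\end{proof}

\section{The infinite bijection}

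Throughout this section $f\in\sS$, and $\mu(N)=df([0,N]\times[0,1])$. We treat the diffuse part and the heavy lines separately. Both proofs use that a monotone path can pass between the cells of a finite partition only finitely often.

\begin{prop}\label{P:diffuse}
Let $h_\infty<z_-<z_+\le1$ and $T>0$. For all large $t$ and all $k\ge1$, at least one of the functions
$$
f^{z_+}-M^k_tf,\qquad M^{k-1}_tf-f^{z_-}
$$
is nondecreasing, and hence nonnegative, on $[0,T]$.
\end{prop}

\begin{proof}
Let $J=(z_-,z_+]$. Since $\ell$ and $d$ are subadditive in $K$, (S3) gives a constant $\kappa$ such that for all large $N$,
\begin{equation}\label{E:global}
\ell(N,J)+d(N,J)<\kappa\sqrt N .
\end{equation}
Put $\ep=|J|/(4\kappa)$. By (S3) again, we can partition $[0,1]$ into $n$ intervals $K$, which we call cells, so that for all large $N$,
\begin{equation}\label{E:local}
\ell(N,K\cap(h_\infty,1])+d(N,K)<\ep\sqrt N\qquad\text{for every cell }K.
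\end{equation}
Choose $T=N_0<N_1<\dots<N_{2n}$ so that for each $i\ge1$, both bounds hold at $N_i$, and
\begin{equation}\label{E:scales}
\mu(N_{i-1})+d(N_{i-1},[0,1])<\ep\sqrt{N_i},\qquad df((T,N_i]\times J)>|J|N_i/2 .
\end{equation}
The last inequality can be arranged by (S1). Fix $t\ge N_{2n}$ and $k$. These finitely many strict inequalities survive a fine discretization, and the conclusion passes to the limit. So by Lemma \ref{L:discrete} we may assume that $f$ is discrete, with mesh $\delta$.

Suppose that neither function is nondecreasing. By \eqref{E:M-word}, there are letters $a,b$ before time $T$ with
$$
x_a>z_+,\qquad x_b\le z_-,\qquad r(a)\le k\le r(b).
$$
Take $C,D$ from Proposition \ref{P:band}, with $n_0$ the number of letters up to time $T$. Each of $C,D$ is monotone, so it visits more than one cell in at most $n-1$ of the $2n$ time windows $(N_{i-1},N_i]$. Choose a window in which neither does, and let $N=N_i$.

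After time $T$ the chain $C$ is in the diffuse part. So by \eqref{E:local} and \eqref{E:scales}, up to time $N$ the chain $C$ has fewer than $2\ep\sqrt N/\delta$ letters, and $D$ has fewer than $2\ep\sqrt N$ letters. In $[0,N]\times J$, a chain has mass at most $\ell(N,J)$ and an antichain has mass at most $\delta\,d(N,J)$. Proposition \ref{P:band} and \eqref{E:global} give
$$
df((T,N]\times J)\le2\ep\sqrt N\,\big(\ell(N,J)+d(N,J)\big)<|J|N/2 .
$$
This contradicts \eqref{E:scales}.
\end{proof}

\begin{prop}\label{P:heavy}
Let $\alpha_j>0$ and $T>0$. For all large $t$, we have $M^j_tf=f^{h_j}$ on $[0,T]$.
\end{prop}

\begin{proof}
Let $m$ be the last index with $\alpha_m=\alpha_j$. Partition $[0,1]$ into intervals $K_1<\dots<K_n$, where $K_i$ has right endpoint $h_i\in K_i$ for $i\le m$, and $\nu(K_i)<\alpha_j$ for $i>m$. This is possible because all atoms of $\nu$ above $h_m$ are smaller than $\alpha_j$.

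Let $F_i(u)=df([0,u]\times K_i)$. For $2\le e\le n$, put $e'=\min(e-1,m)$. By (S1) and (S2), $F_{e'}-F_e$ is unbounded above. So we can choose $T=N_0<\dots<N_{jn}$ such that for every $e$, every window $(N_{s-1},N_s]$ contains a time $u$ with
\begin{equation}\label{E:gain}
F_{e'}(u)-F_e(u)>2\mu(N_{s-1}).
\end{equation}
Fix $t\ge N_{jn}$. As before, we may assume that $f$ is discrete. By \eqref{E:M-word}, we must show that a letter $a$ before time $T$ has $r(a)\le j$ if and only if $x_a\le h_j$.

If $x_a\le h_j$, then an antichain starting at $a$ has at most $j$ letters. By Dilworth's theorem, $a$ can be added to any union of $j$ chains in $x_{a+1}x_{a+2}\cdots$. So $r(a)\le j$.

Now suppose that $x_a>h_j$ and $r(a)\le j$. By Lemma \ref{L:high}, there is an optimal ordered $j$-tuple whose top path stays in cells of index above $j$ from time $T$ on. We may truncate its paths to $[0,1]$. They change cells at most $j(n-1)$ times in total, so in some window $(N_{s-1},N_s]$ each stays in one cell. Let $i\le j$ be least such that the $i$th lowest path is then in a cell $K_e$ with $e>i$. The cells $K_i,\dots,K_{e-1}$ are unoccupied in this window, and $K_{e'}$ is one of them.

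Take $u$ as in \eqref{E:gain}, and move the $i$th lowest path to height $h_{e'}$ up to time $u$. This loses mass at most $\mu(N_{s-1})+F_e(u)$, and gains at least $F_{e'}(u)-\mu(N_{s-1})$. By \eqref{E:gain}, the tuple was not optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii), (iii)]
Write $k=k(z,T,t)$. First let $h_{j-1}<z<h_j$, where $h_0=0$. For large $T$, (S1) gives $f^{h_{j-1}}(T)<zT<f^{h_j}(T)$. By Proposition \ref{P:heavy}, for large $t$ we have $k=j$ and $M^k_tf(a)=f^{h_j}(a)$.

Next let $z>h_\infty$ with $f_z=0$, which excludes only countably many $z$. Given $a$, choose $\ep>0$ so that $[z-2\ep,z+2\ep]\subset(h_\infty,1]$ and $f^{z-2\ep}(a)=f^{z+2\ep}(a)$. For large $T\ge a$ we have $f^{z-\ep}(T)<zT<f^{z+\ep}(T)$, and so
$$
M^k_tf(T)>f^{z-\ep}(T),\qquad M^{k-1}_tf(T)<f^{z+\ep}(T).
$$
Apply Proposition \ref{P:diffuse} with $(z_-,z_+)=(z-2\ep,z-\ep)$ and with $(z+\ep,z+2\ep)$. In each case one alternative is excluded, so for large $t$,
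$$
f^{z-2\ep}(a)\le M^{k-1}_tf(a)\le M^k_tf(a)\le f^{z+2\ep}(a).
$$
This proves (ii).

By (i) and (ii), $Wf$ determines $f^{\bar z}$ for all but countably many $z$. It also determines $\bar z=\lim_{a\to\infty}f^{\bar z}(a)/a$. So it determines all the $h_j$, the cuts at these heights, and the cuts at a dense set of heights in the diffuse part. It determines $f^1$ as well. Cuts are right continuous in $z$, so this gives all cuts, and hence $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:words}]
Let $x_a<x_b$ and $T>\max(a,b)$. If $x_a=h_j$, then Proposition \ref{P:heavy} gives $r(a,t)=j<r(b,t)$ for large $t$. Otherwise apply Proposition \ref{P:diffuse} with $x_a=z_-<z_+<x_b$ and $k=r(b,t)$. The first alternative fails at letter $b$, so $r(a,t)\le k-1$.

Hence for fixed $N$ and large $t$, the set in the corollary lies between $\{b\le N:x_b<x_a\}$ and $\{b\le N:x_b\le x_a\}$. It equals the second set when $x_a$ is on a heavy line. The formula follows from (S1).
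\end{proof}

\section{Natural inputs}

\begin{proof}[Proof of Proposition \ref{P:examples}]
(i) Conditions (S1)--(S3) are unaffected by the choice of $\tau$, so let $\tau_a=a$. The law of $\bar U_a$ is $\nu$, and (S1) follows from the ergodic theorem. Condition (S2) is either empty, or says that a nondegenerate random walk of mean zero is unbounded above.

For (S3), fix an interval $K$ and a level $y\ge0$, and let $\rho=\p(w_1>y)$. Any $s$ of the $U_a$ with indices in one residue class mod $m$ have joint density at most $\kappa^s$. Consider the indices $a\le N$ in this class with $U_a\in K$ and $w_a>y$. The probability that $U$ has a monotone subsequence of length $s$ among them is at most
$$
2\binom Ns\frac{(\kappa|K|\rho)^s}{s!}\le2\left(\frac{e^2\kappa N|K|\rho}{s^2}\right)^{s}.
$$
For $s=\lceil3\sqrt{\kappa N|K|\rho}+\log^2N\rceil$, this decays faster than any power of $N$.

By the moment assumption, there is $\gamma<1/2$ such that almost surely $\max_{a\le N}w_a\le N^\gamma$ for large $N$. The same assumption gives $\sum_i2^i\,\p(w_1>2^i)^{1/2}<\infty$. Apply the bound above at the levels $y=0$ and $y=2^i\le N^\gamma$, and use that
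$$
w\le1+\sum_{i\ge0}2^i\,\mathbf 1(w>2^i).
$$
By the Borel--Cantelli lemma, almost surely every monotone subsequence of $U$ in $[1,N]\times K$ has length and weight at most
$$
\kappa'\sqrt{N|K|}+O(N^\gamma\log^2N),
$$
where $\kappa'$ does not depend on $K$. This holds for all rational intervals at once.

In the diffuse part $\bar U=U$. An antichain of $\bar U$ in $K$, with its last letter removed, is an antichain of $U$ in $K$. Every short interval lies in one of finitely many short rational intervals, so (S3) follows.

(ii) Let $c$ be the infimum. Consider a monotone subsequence of length $s$ in $[1,N]\times K$. Each of its steps has $\sqrt{|\Delta a|\,|\Delta x|}\ge\sqrt c$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:separated}
s\le1+\sqrt{N|K|/c}.
\end{equation}
This gives (S3), and (S1) is equidistribution.
\end{proof}

\section{Loss of information}

\subsection{One strong line}

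\begin{proof}[Proof of Theorem \ref{T:loss}(i)]
Start from the environment $g$ of a sequence as in Proposition \ref{P:examples}(ii), such as the fractional parts of $a\sqrt2$. Fix a small $z>0$. At height $z$, add the line $s\mapsto\ell_g(s+\frac12,[0,z))$, whose jumps are at half-integers. By \eqref{E:separated} this adds mass at most $1+\sqrt{(N+1)z/c}$ by time $N$, and it increases $d$ by at most one. So (S1) still holds, and the limit in (S3) is at most $\sqrt{z/c}$.

In the new word, up to any time, some longest chain has no letter below $z$. Indeed, suppose that the last letter below $z$ of a longest chain is at time $s$. The new line has $\ell_g(s,[0,z))$ letters before time $s$, and these can replace all letters of the chain up to time $s$.

Now add a unit atom at $(0,h)$ with $0<h<z$. It extends a longest chain, so it has $r=1$ at all times. It therefore adds $1$ to every value $f[0,t]_k$ with $k\ge1$. The melon does not depend on $h$.
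\end{proof}

\subsection{Chains with deadlines}

Let $(y_a)_{a\in\mathbb Z}$ be a sequence and $s=(s_1\le\dots\le s_k)$ a vector of integers. Let $\Lambda_a(s)$ be the largest size of a union of $k$ chains, the $i$th of which uses only positions in $[a,s_i]$. Call letter $a$ \textbf{$s$-pivotal} if $\Lambda_a(s)>\Lambda_{a+1}(s)$. More chains and earlier deadlines make the first letter more useful.

\begin{lemma}\label{L:deadline}
Suppose that $s'$ has at least $k$ entries, all at least $a$, and that $s'_i\le s_i$ for $i\le k$. If letter $a$ is $s$-pivotal, then it is $s'$-pivotal.
\end{lemma}

\begin{proof}
A lattice path meets the deadline $s_i$ if it equals $\infty$ at position $s_i$. Sorting a tuple preserves its deadlines. Take ordered tuples $\pi$ and $\pi'$ that achieve $\Lambda_a(s)$ and $\Lambda_{a+1}(s')$, and equal $-\infty$ at position $a-1$. Pad $\pi$ with paths identically $-\infty$, so that the tuples have the same size.

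Then $\pi\vee\pi'$ meets the deadlines $s'$, and it collects letter $a$ if $\pi$ does. The first $k$ paths of $\pi\wedge\pi'$ meet the deadlines $s$, and the others collect nothing. Applying Lemma \ref{L:uncross} to the letters after $a$ gives
\[
\Lambda_a(s')+\Lambda_{a+1}(s)\ge\Lambda_a(s)+\Lambda_{a+1}(s').\qedhere
\]
\end{proof}

\begin{lemma}\label{L:flux}
Let $y$ be stationary, and suppose that every chain among $N$ consecutive letters has at most $q(N)$ letters. Let $p$ be nondecreasing and integer valued. Call $s$ \textbf{admissible} if $s_1\ge2^{j_0}$ and $i\le p(2s_i)$ for all $i$. Then
$$
\p(\text{letter $0$ is $s$-pivotal for some admissible $s$})\le\sum_{j\ge j_0}2^{-j}\,p(2^{j+2})\,q(2^j).
$$
\end{lemma}

\begin{proof}
Fix $j_1$. Let $E_a$ be the event that letter $a$ is $(a+s)$-pivotal for some admissible $s$ with entries below $2^{j_1+1}$. Define a vector $\sigma(a)$ by including, for each $j\in[j_0,j_1]$, exactly $p(2^{j+2})$ copies of the least multiple of $2^j$ that is at least $a$.

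If $s$ is admissible and $2^j\le s_i<2^{j+1}$, then $i\le p(2^{j+2})$, so $\sigma_i(a)\le a+s_i$. By Lemma \ref{L:deadline},
$$
\mathbf 1(E_a)\le\Lambda_a(\sigma(a))-\Lambda_{a+1}(\sigma(a)).
$$
In passing from $\sigma(a)$ to $\sigma(a+1)$, only the entries with $2^j\mid a$ change. Each moves from $a$ to $a+2^j$, and so adds at most $q(2^j)$ to $\Lambda_{a+1}$. Hence
$$
\mathbf 1(E_a)\le\Lambda_a(\sigma(a))-\Lambda_{a+1}(\sigma(a+1))+\sum_{j_0\le j\le j_1:\ 2^j\mid a}p(2^{j+2})\,q(2^j).
$$
We have $0\le\Lambda_a(\sigma(a))\le2^{j_1}$, and $\p(E_a)$ does not depend on $a$. Take expectations, average over $0\le a<n$, and let $n\to\infty$. Then let $j_1\to\infty$.
\end{proof}

If $p$ and $q$ are both of order $\sqrt N$, as for i.i.d.\ letters, then the terms of this series are of constant order. We will make it converge by gaining a power of a logarithm.

\subsection{A stationary example}

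Let $P=\{0=u_0<u_1<\cdots\}$ be a set of integers. Write a $2$-adic integer as $\omega=\sum_in_i2^{u_i}$ with $0\le n_i<2^{u_{i+1}-u_i}$, and set
$$
\phi_P(\omega)=\sum_in_i2^{-u_{i+1}} .
$$
When $\omega$ has Haar distribution, $\phi_P(\omega+a)$ is a stationary sequence of almost surely distinct uniform random variables. It is a van der Corput sequence with varying base.

\begin{lemma}\label{L:vdc}
Let $\Delta$ be the distance from $\frac12\log_2N$ to $P$. Almost surely, among any $N$ consecutive terms of $\phi_P(\omega+a)$, chains have length at most $4\sqrt N\,2^{\Delta}$ and antichains have length at most $4\sqrt N\,2^{-\Delta}$.
\end{lemma}

\begin{proof}
Let $u\le u'$ be points of $P$. Cut $[0,1]$ into intervals of length $2^{-u}$. The interval containing $\phi_P(\omega+a)$ determines, and is determined by, the binary digits of $\omega+a$ below position $u$. Cut time into the intervals of length $2^{u'}$ on which the digits from position $u'$ on are constant. A monotone subsequence of $N$ consecutive terms meets at most $N2^{-u'}+2^u+2$ of the resulting boxes.

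If $u=u'$, then each box holds one letter. Taking $u$ nearest to $\frac12\log_2N$ gives the first bound. If $u<u'$ are consecutive in $P$, then each box holds an increasing sequence, and so at most one letter of an antichain. Taking $u\le\frac12\log_2N\le u'$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loss}(ii)]
\textbf{The construction.} Let $b_0=0$ and $b_{i+1}=b_i+\lceil(1+\ep)\log_2(b_i+2)\rceil$. Put $P_0=\{b_0,b_2,b_4,\dots\}$ and $P_1=\{b_0,b_1,b_3,\dots\}$, with distances $\Delta_0,\Delta_1$ as in Lemma \ref{L:vdc}. If $\frac12\log_2N\in[b_i,b_{i+1}]$ with $i\ge2$, then the nearest points of $P_0$ and $P_1$ are two different members of $\{b_{i-1},\dots,b_{i+2}\}$. So
\begin{equation}\label{E:Delta}
\Delta_0+\Delta_1\ge b_i-b_{i-1},\qquad \max(\Delta_0,\Delta_1)\le b_{i+1}-b_i .
\end{equation}
Both right sides equal $(1+\ep)\log_2\log N+O(1)$.

Let $(\xi_a)$ be i.i.d.\ fair bits, independent of $\omega$. Define \textbf{low} and \textbf{high} letters by
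$$
A_a=\tfrac14\big(\xi_a+1-\phi_{P_1}(\omega+a)\big),\qquad B_a=\tfrac12\big(1+\phi_{P_0}(\omega+a)\big).
$$
These are uniform on $[0,\frac12]$ and $[\frac12,1]$. Let $p(N)$ be the least almost sure bound on antichains among $N$ consecutive high letters. Let $q(N)$ be the least such bound on chains among $N$ consecutive low letters. A chain of low letters splits, according to $\xi$, into two antichains of $\phi_{P_1}(\omega+a)$. So by Lemma \ref{L:vdc} and \eqref{E:Delta},
$$
p(N)\,q(N)=O\big(N/\log^{1+\ep}N\big).
$$
Choose an odd $R$, with $2^{j_0}\le R<2^{j_0+1}$, so large that
\begin{equation}\label{E:R}
\Sigma:=\sum_{j\ge j_0}2^{-j}p(2^{j+2})\,q(2^{j+2})<\tfrac13,\qquad p(R)\,q(R+1)<R .
\end{equation}
Interleave the two sequences in runs of length $R$:
$$
A_0\;\;B_1\cdots B_R\;\;A_1\cdots A_R\;\;B_{R+1}\cdots B_{2R}\;\;A_{R+1}\cdots A_{2R}\;\cdots
$$
Let $x$ be this sequence, started from an independent uniform choice among its first $2R$ positions. Then $x$ is stationary, with uniform marginals and distinct letters. It is a factor of a tower over the map $(\omega,\xi)\mapsto(\omega+R,\xi_{\cdot+R})$. This map is the product of an ergodic rotation and a Bernoulli shift, so $x$ is ergodic. The bound on $\ell+d$ follows from Lemma \ref{L:vdc} and \eqref{E:Delta}.

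\medskip\noindent
\textbf{Two unlikely events.} Let $z<z'$ be the values of $A_0$ for $\xi_0=0$ and $\xi_0=1$. Let $E$ be the event that in $z,A_1,A_2,\ldots$ the first letter is $s$-pivotal for some $s$ with $s_1\ge R$ and $i\le p(2s_i)$ for all $i$. Let $E'$ be the dual event for $B_0,B_1,\ldots$, with antichains in place of chains and $q$ in place of $p$. Neither event involves $\xi_0$. Lemma \ref{L:flux} and its dual give $\p(E)\le2\Sigma$ and $\p(E')\le\Sigma$.

We claim that outside $E\cup E'$, the recording tableau of the sequence started from $A_0$ does not depend on $\xi_0$. This proves the theorem. Indeed, flipping $\xi_0$ preserves the law, and with probability at least $(1-3\Sigma)/(2R)>0$ it changes $x_1$ but not the recording tableau.

To prove the claim, suppose that $\la(zw)\ne\la(z'w)$ for a finite prefix $w$ of $B_1\cdots B_RA_1\cdots$. Then $w$ contains a low letter. Let $k$ be the row of the box that $z$ adds to $\la(w)$, and let $m$ be the column of the box that $z'$ adds. Lowering the first letter cannot decrease any $L_i$, so the box of $z'$ is in a later row than that of $z$. Therefore
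\begin{equation}\label{E:k}
L_k(zw)>L_k(w)=L_k(z'w),\qquad m\le\la_k(w).
\end{equation}

Let $p^*$ be the length of the longest antichain of high letters in $w$, and $q^*$ that of the longest chain of low letters. Then $k\le p^*$ or $m\le q^*$. To see this, apply Lemma \ref{L:orth} to $w$, with an optimal ordered $k$-tuple and $\la_k(w)$ antichains. Each antichain meets the $k$ paths in $k$ different letters, and it meets the lowest path last. If $k>p^*$, this last letter is low. The lowest path then collects $\la_k(w)$ low letters, so $m\le q^*$.

\medskip\noindent
\textbf{Case 1: $k\le p^*$.} Let $U$ be an optimal union of $k$ chains in $zw$. It contains none of $B_1,\dots,B_R$. Otherwise, writing $U\setminus\{z\}$ as a union of $k$ chains, one of them would have only high letters. We could put $z'$ in front of it, contrary to \eqref{E:k}.

It follows that $w$ extends past $A_R$. If not, the chains in $U$ would have only low letters, and so at most $q(R+1)$ letters each. But $B_1\cdots B_R$ contains a chain of at least $R/p(R)$ letters. By \eqref{E:R}, exchanging one chain for this one would improve $U$.

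Let $C_i$ be the set of letters of $U$ for which the longest antichain in $U$ ending at that letter has length $i$. The sets $C_1,\dots,C_k$ are chains that partition $U$. Let $A_{s_i}$ be the last low letter of $w$ before the first high letter of $C_i$. If $C_i$ has no high letter, let $A_{s_i}$ be the last low letter of $w$. Then $R\le s_1\le\dots\le s_k$.

At most $s_i+R\le2s_i$ high letters come before $A_{s_i+1}$. If $C_i$ has a high letter, then its first one ends an antichain of $i$ high letters, so $i\le p(2s_i)$. If it has none, then $i\le k\le p^*\le p(2s_i)$.

The low letters of $C_i$ have indices in $[0,s_i]$. Conversely, any chain of low letters with such indices can be followed by the high letters of $C_i$. So if $U$ has $v$ high letters, then for the sequence $z,A_1,A_2,\ldots$ we have
$$
v+\Lambda_0(s)=L_k(zw)>L_k(w)\ge v+\Lambda_1(s).
$$
Thus $E$ occurs.

\medskip\noindent
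\textbf{Case 2: $m\le q^*$.} Putting $z'$ in front of $w$ increases the largest size of a union of $m$ antichains. Since $B_0>z'$, so does putting $B_0$ in front. Apply the last three paragraphs to $B_0w$, exchanging chains with antichains, low with high, and $p$ with $q$. The deadlines are now automatically at least $R$, because $B_1,\dots,B_R$ come before all low letters of $w$. Thus $E'$ occurs, and the claim is proved.
\end{proof}

\appendix
\section{Appendix: finitely many lines}

Here we use the notation of \cite{DNV}. Let $\Sigma_kf$ be the sum of the lowest $k$ lines of $f\in\sD^n$. The map $M_t$ is given by $\Sigma_kM_tf(a^-)=f[0,t]_k-f[a,t]_k$, with essentially disjoint paths, and $M=\lim_tM_t$. We need three facts from that paper.
\begin{itemize}
\item $\sD^n_\downarrow=\{f:Mf=f\}$ (Lemmas 5.2 and 5.3).
\item $\Sigma_kM_tf(a^-)\ge\Sigma_kf(a^-)$ for $a\le t$ (proof of Lemma 5.1).
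\item Let $m^t_j$ apply the two-line version of $M_t$ to lines $j,j+1$. This map preserves all values $f[a,b]_k$ with $b\le t$, and $M_t$ is a composition of such maps, in an order that does not depend on $t$ (Propositions 3.8 and 3.12, conjugated by the rotation $R_t$).
\end{itemize}

\begin{proof}[Proof of Proposition \ref{P:finite}]
Let $G_j(u)=f_{j+1}(u)-f_j(u^-)$. By the two-line formula for last passage values, $m^t_j$ adds
$$
\Delta^t_j(a)=\Big(\sup_{[0,a)}G_j-\sup_{[a,t]}G_j\Big)^+
$$
to $f_{j+1}(a^-)$ and subtracts it from $f_j(a^-)$. The condition in the proposition says exactly that $\Delta^t_j(a)\to0$ as $t\to\infty$, for all $j$ and $a$.

Suppose that $Mf=f$, and let $k=n-j$. Then
$$
\Sigma_kM_tf(a^-)=\Sigma_kM_tm^t_jf(a^-)\ge\Sigma_km^t_jf(a^-)=\Sigma_kf(a^-)+\Delta^t_j(a).
$$
Letting $t\to\infty$ gives the condition.

Conversely, assume the condition, and let $g^t\to f$ uniformly on compact sets. The correction $\Delta^t_j(a)$ computed for $g^t$ is at most the correction $\Delta^T_j(a)$ computed for $g^t$, whenever $a\le T\le t$. Letting $t\to\infty$ and then $T\to\infty$ shows that it tends to $0$. It is nondecreasing in $a$, so $m^t_jg^t\to f$ uniformly on compact sets. Applying this to each factor of $M_t$ in turn gives $M_tf\to f$.
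\end{proof}

\begin{thebibliography}{99}

\bibitem{BBO} P. Biane, P. Bougerol and N. O'Connell, Littelmann paths and Brownian paths, \emph{Duke Math. J.} 130 (2005).

\bibitem{DNV} D. Dauvergne, M. Nica and B. Vir\'ag, RSK in last passage percolation: a unified approach, arXiv:2106.09836.

\bibitem{DV} D. Dauvergne and B. Vir\'ag, The directed landscape from Brownian motion, arXiv:2405.00194.

\bibitem{Fr} A. Frank, On chain and antichain families of a partially ordered set, \emph{J. Combin. Theory Ser. B} 29 (1980).

\bibitem{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{G} C. Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974).

\bibitem{KV} S. Kerov and A. Vershik, The characters of the infinite symmetric group and probability properties of the Robinson--Schensted--Knuth algorithm, \emph{SIAM J. Algebraic Discrete Methods} 7 (1986).

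\bibitem{LLP} C. Lecouvey, E. Lesigne and M. Peign\'e, Harmonic functions on multiplicative graphs and inverse Pitman transform on infinite random paths, arXiv:1409.2334.

\bibitem{OC} N. O'Connell, A path-transformation for random walks and the Robinson--Schensted correspondence, \emph{Trans. Amer. Math. Soc.} 355 (2003).

\bibitem{RS} D. Romik and P. \'Sniady, Jeu de taquin dynamics on infinite Young tableaux and second class particles, \emph{Ann. Probab.} 43 (2015), 682--737.

\bibitem{RS2} D. Romik and P. \'Sniady, Jeu de taquin forests and the inverse infinite RSK correspondence, arXiv:2607.24018.

\bibitem{Sn} P. \'Sniady, Robinson--Schensted--Knuth algorithm, jeu de taquin and Kerov--Vershik measures on infinite tableaux, arXiv:1307.5645.

\bibitem{V} A. Vershik, Combinatorial encoding of Bernoulli schemes and the asymptotic behavior of Young tableaux, arXiv:2006.07923.

\end{thebibliography}

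\end{document}
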